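\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp weighted and variational bounds for staircase paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study paraproducts whose symbol is the indicator of an arbitrary increasing staircase, together with their multilinear iterates of every length. We prove variation-norm bounds with Muckenhoupt weights, uniformly in the staircase. The range of exponents is exactly optimal without weights, and optimal up to its boundary for power weights. As an application, we obtain uniform weighted bounds for the bilinear multipliers of convex sets.
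\end{abstract}

\maketitle

\section{Introduction}
To a symbol $m\in L^\infty(\R^2)$ one associates the bilinear operator
\[
B_m(f,g)(x):=\iint m(\xi,\eta)\widehat f(\xi)\widehat g(\eta)e^{2\pi \ii(\xi+\eta)x}\,\dd\xi\,\dd\eta,\qquad f,g\in\mathscr S(\R).
\]
This paper concerns the estimate
\begin{equation}\label{holder}
\|B_m(f,g)\|_p\le C\|f\|_{p_1}\|g\|_{p_2},\qquad \frac1p=\frac1{p_1}+\frac1{p_2},
\end{equation}
and its weighted, variational and multilinear forms, when $m$ is the indicator of a region bounded by a monotone curve.

For a half-plane, \eqref{holder} with $p>2/3$ is the theorem of Lacey and Thiele \cite{LT97,LT99}. Bounds uniform in the slope were obtained in \cite{T02,GL04,L06,UW22}; see also \cite{DP26}. The parabola, the disc and a lacunary polygon were treated in \cite{M00}, \cite{GL06} and \cite{DG12}. Saari and Thiele \cite{ST23} isolated staircase paraproducts as the obstacle to treating general convex sets, and bounded two families of them.

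Ciccone \cite{C25} considers strictly decreasing sequences $\{a_j\}_{j\ge0}$, $\{b_j\}_{j\ge0}$ and the symbol
\begin{equation}\label{stair}
m_{\mathtt{a,b}}(\xi,\eta):=\sum_{j\ge1}\one_{[a_{j+1},a_j)}(\xi)\one_{[b_j,b_0)}(\eta).
\end{equation}
Her main theorem gives \eqref{holder} for $2\le p_1<\infty$, $1<p_2<\infty$ and $1<p\le2$. It assumes that the intervals $[a_{j+1},a_j)+[b_j,b_0)$, or the intervals $[a_{j+1},a_j)+(\lim_k b_k,b_j)$, split into finitely many disjoint families. Under further Littlewood--Paley assumptions she reaches all $1<p_1,p_2,p<\infty$.

We remove all assumptions on the sequences and prove a stronger estimate for a larger class of operators. Let $\gamma_1,\dots,\gamma_n:\R\to\R$ be nondecreasing, and let $f_1,\dots,f_n\in\mathscr S(\R)$. For $J=[s,t)$ put
\[
B_J(x):=\int_{s\le\gamma_1(\xi_1)<\dots<\gamma_n(\xi_n)<t}\ \prod_{i=1}^n\widehat{f_i}(\xi_i)e^{2\pi \ii x\xi_i}\,\dd\xi .
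\]
Step functions $\gamma_1,\gamma_2$ produce the partial sums of \eqref{stair}. For $0<\rho\le\infty$ let
\[
V^\rho B(x):=\sup\Big(\sum_l|B_{J_l}(x)|^\rho\Big)^{1/\rho},
\]
the supremum being over finite families of disjoint intervals $J_l$.

A \emph{block} is a nonempty set $S$ of consecutive integers in $[n]:=\{1,\dots,n\}$. Given exponents $1<p_i<\infty$, numbers $0<\Theta_i\le\min(\frac12,1-\frac1{p_i})$ and weights $w_i$, we write
\[
\frac1{p_S}:=\sum_{i\in S}\frac1{p_i},\qquad \Theta_S:=\sum_{i\in S}\Theta_i,\qquad w_S:=\prod_{i\in S}w_i,
\]
and we omit the subscript when $S=[n]$. Our assumptions involve the Muckenhoupt classes $A_s$ and the reverse H\"older classes $RH_s$.
\begin{itemize}[leftmargin=4.5em,topsep=5pt]
\item[(Hyp A)] $\Theta_i+\Theta_{i+1}>1/2$ for $1\le i<n$.
\item[(Hyp B)] $w_i^{p_i}\in A_{p_i(1-\Theta_i)}$ for $1\le i\le n$.
\item[(Hyp C)] If $|S|\ge2$ and $\Theta_S<1$, then $\kappa_S:=p_S(1-\Theta_S)<1$ and $w_S^{p_S}\in RH_{1/(1-\kappa_S)}$.
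\end{itemize}

\begin{thm}\label{main}
Assume \textup{(Hyp A)--(Hyp C)} and let $1/\rho<\Theta$. Then
\begin{equation}\label{mainest}
\|w\,V^\rho B\|_p\le C\prod_{i=1}^n\|w_if_i\|_{p_i}.
\end{equation}
The constant depends only on $n$, $\rho$, the $p_i$, the $\Theta_i$ and the characteristics of the weights. In particular, it is independent of $\gamma_1,\dots,\gamma_n$.
\end{thm}

By (Hyp A), only blocks of two or three elements can occur in (Hyp C). If all $p_i\ge2$, one may take $\Theta_i=1/2$, and \eqref{mainest} then holds for all $w_i^{p_i}\in A_{p_i/2}$ and $\rho>2/n$. The next result shows that the hypotheses are sharp.

\begin{thm}\label{sharp}
Let $1<p_i<\infty$ and $0<\rho\le\infty$.
\begin{enumerate}[(i),leftmargin=2em]
\item Let all $w_i=1$. Then \eqref{mainest} holds uniformly in the $\gamma_i$ if and only if
\[
\frac1{p_i}+\frac1{p_{i+1}}<\frac32\quad(1\le i<n),\qquad \frac1\rho<\sum_{i=1}^n\min\Big(\frac12,1-\frac1{p_i}\Big).
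\]
\item Let $w_i=|x|^{\alpha_i-1/p_i}$ with $0<\alpha_i<1$. Put $\Theta_i=\min(\frac12,1-\frac1{p_i},1-\alpha_i)$ and $\alpha_S=\sum_{i\in S}\alpha_i$. Then \eqref{mainest} holds uniformly in the $\gamma_i$ if
\[
\Theta_i+\Theta_{i+1}>\frac12,\qquad \Theta>\frac1\rho,\qquad \Theta_S+\min\Big(\frac1{p_S},\alpha_S\Big)>1
\]
for all $i<n$ and all blocks with $|S|\ge2$. It fails if one of these inequalities is strictly reversed.
\end{enumerate}
\end{thm}

We give two applications. The first contains \cite[Theorem~1]{C25}. Here and below $\Pi_I$ is the Fourier projection to the interval $I$.

\begin{thm}\label{para}
Let $n=2$ and assume \textup{(Hyp A)--(Hyp C)}. For any two strictly decreasing sequences and all $f,g$ for which the right side is finite,
\[
\Big\|w\,\sup_N\Big|\sum_{j=1}^N\Pi_{[a_{j+1},a_j)}f\cdot\Pi_{[b_j,b_0)}g\Big|\,\Big\|_p\le C\|w_1f\|_{p_1}\|w_2g\|_{p_2},
\]
with $C$ independent of the sequences, and the series converges almost everywhere. Without weights this holds whenever $1<p_1,p_2<\infty$ and $p>2/3$.
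\end{thm}

The second covers the convex curves of \cite{M00,GL06,ST23,C25} and adds weights.

\begin{thm}\label{convex}
Let $1<p_1,p_2,p_3<\infty$ with $\sum1/p_i=1$, and let $0<\Theta_i\le\min(\frac12,1-\frac1{p_i})$ with $\Theta_1+\Theta_2+\Theta_3>1$. Suppose that $w_1w_2w_3=1$ and $w_i^{p_i}\in A_{p_i(1-\Theta_i)}$. Then, uniformly over all convex sets $\Gamma\subseteq\R^2$,
\[
\Big|\int B_{\one_\Gamma}(f_1,f_2)f_3\Big|\le C\prod_{i=1}^3\|w_if_i\|_{p_i}.
\]
\end{thm}

For $n=1$, Theorem \ref{main} is the variational Carleson theorem \cite{OSTTW} in the weighted form of Di Plinio, Do and Uraltsev \cite{DDU}. For $n\ge2$ and $\gamma_i(\xi)=\xi$, the closest earlier work is that of Do, Muscalu and Thiele \cite{DMT}, which followed \cite{MTT04,MTT06,MTT14}. They prove unweighted variational bounds for $n=2$ in a large range, and deduce bounds for $n\ge3$ with equal exponents $p_i>3/2$. Weighted bounds for a fixed half-plane are in \cite{CDO,CM18}. We know of no earlier weighted bounds that are uniform in the slope. For a fixed half-plane, unweighted bounds below $p=2/3$ have recently been announced \cite{BHT26}; Theorem \ref{sharp} shows that they have no uniform analogue for staircases. We do not treat weak-type endpoints, or the boundary cases of Theorem \ref{sharp}(ii).

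The proof is an induction on $n$. For $\Theta>1$ the inductive step is the pointwise argument of Young and Lyons \cite{Ly98}, applied to Fourier integrals in \cite{DMT}. For $1/2<\Theta\le1$ one needs a square-root gain, as in L\^e's stochastic sewing lemma \cite{Le20}. Here the gain comes from disjoint frequency supports, and the difficulty is that the relevant partitions depend on $x$. We build them from tiles selected as in \cite{F73,LT97}, and we randomize them so that the orthogonality becomes exact.

\subsection*{Structure} Section \ref{s2} sets up the induction. Section \ref{s3} estimates Riemann sums over lacunary partitions. Section \ref{s4} completes the proof of Theorem \ref{main}. Theorems \ref{para} and \ref{convex} are proved in Section \ref{s5}, and the examples for Theorem \ref{sharp} are in Section \ref{s6}.

\section{Reduction to a pointwise control}\label{s2}
Implicit constants never depend on the $\gamma_i$ or the $f_i$. Intervals are half-open unless written otherwise, and the spectrum of a function is the support of its Fourier transform.

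\subsection*{Known results}
We use the following theorem of \cite{DDU}. If $r>2$, $r'<p<\infty$ and $v\in A_t$ for some $1\le t<p/r'$, then
\[
f\mapsto\sup_{I_l\text{ disjoint}}\Big(\sum_l|\Pi_{I_l}f|^r\Big)^{1/r}
\]
is bounded on $L^p(v)$. This gives Theorem \ref{main} for $n=1$. From now on $n\ge2$, and we assume Theorem \ref{main} for all smaller lengths.

We also use standard properties of a weight $v\in A_\infty$; see \cite{G14}. One has $\log v\in BMO$ and $v(KI)\lesssim K^Cv(I)$ for $K\ge1$. For some $0<\kappa\le1$,
\begin{equation}\label{ainf}
v(F)\lesssim(|F|/|I|)^\kappa v(I)\qquad\text{for } F\subseteq I.
\end{equation}
If $v\in RH_s$, Gehring's lemma allows $\kappa>1-1/s$. The weighted Fefferman--Stein inequality \cite{AJ} implies, for $0<q<\infty$ and $\lambda_I\ge0$,
\begin{equation}\label{FS}
\Big\|\sum_I\lambda_I\one_{KI}\Big\|_{L^q(v)}\lesssim K^C\Big\|\sum_I\lambda_I\one_I\Big\|_{L^q(v)},
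\end{equation}
and $C=2$ is admissible if $v=1$ and $q\ge1$. By (Hyp B) and H\"older's inequality, every $w_S^{p_S}$ lies in $A_\infty$.

\subsection*{Normalization}
For $\eta>0$ the function
\[
\gamma_i^\eta(\xi)=\int_0^1\gamma_i(\xi+\eta u)\,\dd u+(n+1-i)\eta+\eta^2\xi
\]
is an increasing homeomorphism of $\R$. For each $J$ the corresponding symbols converge almost everywhere to that of $B_J$ as $\eta\to0$. Indeed, outside a null set, ties occur only in the interior of level sets of the $\gamma_i$, and the term $(n+1-i)\eta$ resolves them correctly. By Fatou's lemma we may therefore assume that the $\gamma_i$ are homeomorphisms. We may likewise assume that the $\widehat{f_i}$ have compact support.

Put $c_i=\gamma_i^{-1}$ and $c_S=\sum_{i\in S}c_i$. After a change of parameter,
\[
c_1(t)+\dots+c_n(t)=t .
\]
A translation of $t$ amounts to a modulation of the $f_i$. So we may assume that all sets $\gamma_i(\operatorname{supp}\widehat{f_i})$ lie in one dyadic interval $\omega_0$.

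Let $B^S_J$ be defined like $B_J$, using only the indices in $S$, and let $B_J^\emptyset=1$. For a block $S$, the function $B_J^S$ is bounded, lies in $L^2$, and has spectrum in the closure of $c_S(J)$. For consecutive intervals $J,J'$ we have Chen's identity
\begin{equation}\label{chen}
B^S_{J\cup J'}=\sum_{S=S'S''}B_J^{S'}B_{J'}^{S''}.
\end{equation}
The notation $S=S'S''$ means that $S$ is cut into an initial and a final part, either of which may be empty.

\subsection*{The control}
We use Peetre's maximal function
\[
[F]_{r,M}(x):=\sup_y|F(y)|(1+r|x-y|)^{-M}.
\]
It decreases in $r$ and $M$, and changes by a bounded factor when $r$ does. It satisfies $[F_1F_2]_{r,M_1+M_2}\le[F_1]_{r,M_1}[F_2]_{r,M_2}$. If $F$ has spectrum in $[-Cr,Cr]$, then $[F']_{r,M}\lesssim r[F]_{r,M}$.

Fix $0<\theta_i<\Theta_i$ with $\theta_i+\theta_{i+1}>1/2$. Put $\theta_S=\sum_{i\in S}\theta_i$ and $\theta=\theta_{[n]}$, and let $M$ be large. For a proper block $S\ne[n]$ define
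\[
U_S(x,J):=\sup\Big(\sum_l[B^S_{J_l}]_{|c_S(J_l)|,M}(x)^{1/\theta_S}\Big)^{\theta_S},
\]
the supremum being over disjoint intervals $J_l\subseteq J$. For any block $S$, let $u_S(x,J)$ be the maximum of $\prod_kU_{S_k}(x,J)$ over all partitions of $S$ into proper blocks $S_k$. Put $u_\emptyset=1$ and
\[
W:=u_{[n]}^{1/\theta}.
\]
We often omit $x$. These quantities increase with $J$, and $u_{S'}u_{S''}\le u_{S'S''}$. By H\"older's inequality,
\begin{equation}\label{super}
\sum_lu_S(J_l)^{1/\theta_S}\lesssim u_S(J)^{1/\theta_S}\qquad\text{for disjoint }J_l\subseteq J.
\end{equation}
Since $|c_S(J)|\le|J|$, we also have
\begin{equation}\label{slow}
W(y,J)\le(1+|J||x-y|)^{nM/\theta}\,W(x,J).
\end{equation}

\begin{lem}\label{control}
If $M$ is large, then $\|w_S\,u_S(\cdot,\R)\|_{p_S}\lesssim\prod_{i\in S}\|w_if_i\|_{p_i}$ for every block $S$. The same holds with all weights replaced by $1$.
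\end{lem}

\begin{proof}
The hypotheses persist when the weights are replaced by $1$, so we prove the first claim. By H\"older's inequality it suffices to bound $U_S$ for a proper block $S$. Put $\varrho=1/\theta_S$ and choose $1/\Theta_S<\varrho_0<\varrho$. The inductive hypothesis bounds $V:=V^{\varrho_0}B^S$. By monotone convergence we may restrict the endpoints of the $J_l$ to a finite set.

Let $c>0$ be small and $\lambda\in2^{\mathbb Z}$. Call $I\times J$ a $\lambda$-rectangle if $|I|=c/|c_S(J)|$ and $|B_J^S|\ge\lambda$ on $I$. Select a maximal disjoint family $\mathcal R_\lambda$ of such rectangles, in order of decreasing $|I|$. Then $\sum_{\mathcal R_\lambda}\one_I\le(V/\lambda)^{\varrho_0}\one_{V\ge\lambda}$, and so
\begin{equation}\label{count}
\sum_\lambda\lambda^\varrho\sum_{\mathcal R_\lambda}\one_I\lesssim V^\varrho .
\end{equation}

Fix $x$ and $J$ with $B_J^S\ne0$, and put $r=|c_S(J)|$. Let $y$ attain the supremum in $[B^S_J]_{r,M}(x)$. Then $[B_J^S]_{r,M}(y)=|B_J^S(y)|$. The derivative bound, applied after a modulation, gives $|B_J^S|\ge|B_J^S(y)|/2$ on the interval $I$ of length $c/r$ centred at $y$. Hence $I\times J$ is a $\lambda$-rectangle with
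\[
[B_J^S]_{r,M}(x)\lesssim K^{-M}\lambda,\qquad\text{where } K\approx1+r|x-y|\text{ is dyadic}.
\]
It meets some $I'\times J'\in\mathcal R_\lambda$ with $|I'|\ge|I|$, and then $x\in CKI'$. An interval $J'$ meets at most three disjoint intervals $J$ with $|c_S(J)|\ge|c_S(J')|$. Therefore
\[
U_S(\cdot,\R)^\varrho\lesssim\sum_KK^{-M\varrho}\sum_\lambda\lambda^\varrho\sum_{\mathcal R_\lambda}\one_{CKI}.
\]
Now apply \eqref{FS} in $L^{p_S/\varrho}(w_S^{p_S})$, and then \eqref{count}.
\end{proof}

\subsection*{Riemann sums}
For a partition $\pi$ into intervals, put
\[
R_\pi(J):=B_J-\sum_{\omega\in\pi}B_{\omega\cap J}.
\]
Write $M_*=nM+2$ and $[F]_r:=[F]_{r,M_*}$. By \eqref{chen}, $B_{J\cup J'}-B_J-B_{J'}$ is a sum of products of two proper blocks. This has two consequences.
\begin{itemize}[leftmargin=3em,topsep=5pt]
\item[(R1)] If $J$ meets at most $N$ members of $\pi$, then $[R_\pi(J)]_{|J|}\lesssim NW(J)^\theta$.
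\item[(R2)] If $J$ is the union of consecutive intervals $J',J''$, then
\[
[R_\pi(J)-R_\pi(J')-R_\pi(J'')]_{|J|}\lesssim W(J)^\theta .
\]
\end{itemize}
We also have the qualitative bound $|B_J|\le C_f|J|^2$, with $C_f$ depending on the functions.

\subsection*{The case $\Theta>1$}
Choose the $\theta_i$ so that $\theta>\max(1,1/\rho)$. By \eqref{super}, a partition of $J$ into $N\ge2$ intervals has two neighbours whose union $J'$ satisfies $W(J')\lesssim W(J)/N$. Merging them changes $\sum_\omega B_\omega$ by $O(N^{-\theta}W(J)^\theta)$. Iterating gives $|R_\pi(J)|\lesssim W(J)^\theta$. Letting the mesh tend to zero gives $|B_J|\lesssim W(J)^\theta$. Thus $V^\rho B\lesssim u_{[n]}(\cdot,\R)$, and Lemma \ref{control} proves \eqref{mainest}.

\subsection*{The case $\Theta\le1$}
Put $v=w^p$. By (Hyp C), \eqref{ainf} holds with some $\kappa>p(1-\Theta)$; for $\Theta=1$ any $\kappa>0$ will do. We may decrease $\rho$. Taking $1/\rho$ and $\theta$ close to $\Theta$, we arrange that
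\begin{equation}\label{param}
\frac12<\frac1\rho<\theta<1,\qquad s:=\frac{\kappa}{\rho-1}>\theta p .
\end{equation}
Let $g_i=w^{p/p_i}/w_i$ and $g_S=\prod_{i\in S}g_i$. Then $g_{[n]}=1$ and $\log g_i\in BMO$. Define
\[
G:=\max_S\big(u_S(\cdot,\R)/g_S\big)^{p_S/p},\qquad E:=\{G\le1\}.
\]
Note that $W(\cdot,\R)^\theta\le G$. If all $\|w_if_i\|_{p_i}=1$, Lemma \ref{control} gives $\int G^pv\lesssim1$. We shall prove that
\begin{equation}\label{goal}
v(\{V^\rho B>C\})\lesssim X:=\int\min(G,1)^{s/\theta}v .
\end{equation}
This suffices. Replacing each $f_i$ by $t^{-p/p_i}f_i$ divides both $B$ and $G$ by $t$. Since $s/\theta>p$, integration against $t^{p-1}\dd t$ then gives $\int(V^\rho B)^pv\lesssim\int G^pv$.

\section{Lacunary Riemann sums}\label{s3}
In this section we prove the following estimate. It involves only Lebesgue measure.

\begin{prop}\label{tree}
Let $I$ be dyadic with $|I|=2^{-k}$, and let $\tau\in\R$. Let $\pi$ be a partition of $\R$ with $|\omega|\approx2^k+|t-\tau|$ for all $t\in\omega\in\pi$. Let $0<\eps\le1\le\Lambda$ and $q<\infty$. Outside a set of measure $\lesssim_q\eps^{-2}\Lambda^{-q}|I|$, every $x\in I\cap E$ satisfies
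\[
[R_\pi(J)]_{|J|}(x)\lesssim\Lambda^2\eps^\theta\qquad\text{for all $J$ with }W(x,J)\le\eps .
\]
\end{prop}

Fix an even Schwartz function $\phi>0$ with integral $1$ and spectrum in $[-2^{-9},2^{-9}]$, and put $\phi_j=2^j\phi(2^j\cdot)$. Fix a smooth nonincreasing $\varphi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\varphi_j=\varphi(2^{-j}\cdot)$, and let $\Delta_j$ have symbol $\varphi_j-\varphi_{j-1}$.

\subsection*{Two local Littlewood--Paley estimates}
The next two lemmas are variants of the good-$\lambda$ inequalities in \cite{CWW,BG}. In both, $I$ is a dyadic interval of length $1$.

\begin{lem}\label{synth}
For $j\ge1$ let $F_j$ be bounded, with spectrum in $[2^{j-1},n2^{j+1}]$, and let $M'\ge1$. The set of $x\in I$ such that, for some $k$,
\[
\sum_{j\le k}[F_j]_{2^j,M'}(x)^2\le1\qquad\text{and}\qquad\Big|\sum_{j\le k}F_j(x)\Big|>\Lambda
\]
has measure $\lesssim_q\Lambda^{-q}$ for every $q<\infty$.
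\end{lem}

\begin{proof}
We may assume that only finitely many $F_j$ are nonzero. Let $\Psi_j$ be the primitive of $F_j$ with the same spectrum. Take a smooth partition of unity $\{\chi_Q\}$, indexed by the dyadic intervals of length $2^{-j}$, with $\chi_Q$ adapted to and supported in $3Q$. Then $F_j=\sum_Qa_Q$ with $a_Q=(\chi_Q\Psi_j)'$. Each $a_Q$ has integral zero, and
\[
|a_Q|+|Q||a_Q'|\lesssim\lambda_Q:=\inf_{3Q}[F_j]_{2^j,M'}.
\]
Let $\mathcal Q$ consist of those $Q$, of any length $2^{-j}$, for which $3Q$ contains a point $x\in I$ with $\sum_{i\le j}[F_i]_{2^i,M'}(x)^2\le1$. Considering the smallest $Q\in\mathcal Q$ with $y\in3Q$ shows that $\sum_{\mathcal Q}\lambda_Q^2\one_{3Q}(y)\lesssim1$ for every $y$. Put $H=\sum_{\mathcal Q}a_Q$. The Littlewood--Paley inequality for smooth atoms \cite{FJ} gives, for $1<q<\infty$,
\[
\|H\|_q\lesssim\Big\|\Big(\sum_{\mathcal Q}\lambda_Q^2\one_Q\Big)^{1/2}\Big\|_q\lesssim1 .
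\]
For $x,k$ as in the statement, $\sum_{j\le k}F_j(x)$ is the sum of $a_Q(x)$ over the $Q\in\mathcal Q$ with $|Q|\ge2^{-k}$. It differs by $O(1)$ from the average of $H$ over $[x,x+2^{-k}]$. Indeed, each scale contributes $O(\min(2^{-k}/|Q|,2^k|Q|))$ to the difference, by smoothness or by cancellation. The maximal theorem finishes the proof.
\end{proof}

\begin{lem}\label{anal}
For $f\in\mathscr S(\R)$ put $h_k=\sup_{0<\xi\le2^{k+1}}[\Pi_{[0,\xi)}f]_{\xi,M}$. The set of $x\in I$ such that, for some $k$,
\[
h_k(x)\le1\qquad\text{and}\qquad\sum_{j=1}^k[\Delta_jf]_{2^j,M+2}(x)^2>\Lambda^2
\]
has measure $\lesssim_q\Lambda^{-q}$ for every $q<\infty$.
\end{lem}

\begin{proof}
Let $\Phi(\xi)=\prod_{i\ge0}\widehat\phi(2^{-i}\xi)$. This function is smooth and supported in $[-1,1]$, and $\Phi(0)=1$. Define $Y_j$ by $\widehat{Y_j}=\Phi(2^{-j}\cdot)\one_{[0,\infty)}\widehat f$. Then $Y_j=\phi_j*Y_{j+1}$ and $|Y_{j+1}|\lesssim h_j$. Put
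\[
\mathrm{Var}_j:=\phi_j*|Y_{j+1}|^2-|Y_j|^2\ge0,\qquad Z_j(x):=\int2^ju\,\phi_j(u)Y_{j+1}(x-u)\,\dd u .
\]
Since $\phi$ is even, Cauchy--Schwarz gives $|Z_j|^2\lesssim\mathrm{Var}_j$. The multiplier taking $f$ to $Z_j$ does not vanish for $0<\xi\le c2^j$. So, for a fixed $j_0$, the function $\Delta_{j-j_0}f$ is the convolution of $Z_j$ with a Schwartz function at scale $2^{-j}$. Hence
\begin{equation}\label{var}
[\Delta_{j-j_0}f]_{2^j,M+2}(x)^2\lesssim\int\mathrm{Var}_j(y)\,2^j(1+2^j|x-y|)^{-2M-4}\,\dd y .
\end{equation}
On each dyadic $Q$ of length $2^{-j}$, let $\mathfrak b_j$ be the supremum of the left side over the $x\in Q$ with $h_j(x)\le1$, or zero if there are none. We claim that
\begin{equation}\label{carl}
\sum_{j\ge k'}\int_{I'}\mathfrak b_j\lesssim|I'|\qquad\text{for dyadic $I'$ with }|I'|=2^{-k'}.
\end{equation}

It suffices to sum over $j\le k''$, with $k''$ arbitrary. Let $E_j=\{x\in I':h_j(x)\le1\}$ for $j\le k''$, and let $E_{k''+1}=\emptyset$. Put
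\[
D_j(y)=2^j\dist(y,E_j),\qquad \chi_j=(1+D_j)^{-2M-2},
\]
with $\chi_j=0$ if $E_j$ is empty. By \eqref{var} and summation by parts, the sum in \eqref{carl} is at most a constant times
\[
\sum_j\int\chi_j\mathrm{Var}_j\le\sum_j\int(\phi_j*\chi_j-\chi_{j+1})|Y_{j+1}|^2 .
\]
We have $|Y_{j+1}|\lesssim(1+D_j)^M$ and $\phi_j*\chi_j-\chi_{j+1}\le C\min(\chi_j,D_{j+1})$. The sets $E_j$ decrease, so $D_{j+1}\ge2D_j$. The sum over $j$ of the last integrands is therefore at most $C(1+D_{k'})^{-2}$, and \eqref{carl} follows.

Expand $(\sum_j\mathfrak b_j)^q$ for an integer $q$, and apply \eqref{carl} repeatedly, starting from the finest scale. This gives $\int_I(\sum_{j\ge0}\mathfrak b_j)^q\lesssim_q1$. If $h_k(x)\le1$, the terms of the statement with $j\le k-j_0$ sum to at most $C\sum_j\mathfrak b_j(x)$. Each of the other $j_0$ terms is $O(1)$.
\end{proof}

\subsection*{Intervals with a fixed endpoint}

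\begin{lem}\label{anchor}
Let $I,\tau,\eps,\Lambda,q$ be as in Proposition \ref{tree}, and let $\pi$ satisfy the size condition there for $t\ge\tau$. Outside a set of measure $\lesssim_q\eps^{-1}\Lambda^{-q}|I|$, every $x\in I\cap E$ satisfies
\[
[R_\pi(J)]_{|J|}(x)\lesssim\Lambda^2\big(W(x,J)^\theta+\eps\big)\qquad\text{for all }J=[\tau,\beta).
\]
\end{lem}

\begin{proof}
\emph{Step 1: normalization.} After modulation and dilation, $\tau=0$, $c_i(0)=0$ and $|I|=1$. By (R1) we may assume $\beta\ge1$.

Divide each $f_i$ by $\exp(\int_I\log g_i)$. These constants have product $1$, so $B$ and $W$ are unchanged. By the John--Nirenberg inequality, after removing a set of measure $O(e^{-c\Lambda})$ we have
\begin{equation}\label{crude}
u_S(x,\R)\le e^\Lambda\qquad\text{for all $S$ and all }x\in I\cap E .
\end{equation}

\emph{Step 2: a paraproduct decomposition.} Insert into $R_\pi(J)$ the identity
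\[
1=\prod_i\varphi_0(\xi_i)+\sum_{m=1}^n\sum_{j\ge1}\ \prod_{i<m}\varphi_j(\xi_i)\cdot(\varphi_j-\varphi_{j-1})(\xi_m)\cdot\prod_{i>m}\varphi_{j-1}(\xi_i).
\]
For a fixed term $(m,j)$, let $\widetilde B$ and $\widetilde R$ denote $B$ and $R_\pi$ with these cutoffs applied to the $f_i$. We claim that for all intervals $J'\subset[0,\infty)$ and proper blocks $S$,
\begin{equation}\label{single}
[\widetilde B^S_{J'}]_{2^j,|S|M}\lesssim u_S(J'),\qquad[\widetilde R(J')]_{2^j,nM}\lesssim W(J')^\theta .
\end{equation}

On $[0,\infty)$ each cutoff is an average of indicators of subintervals of $[0,2^{j+1})$, so it suffices to treat such indicators. Cut $J'$ at the corresponding $O(1)$ values of $t$. Then \eqref{chen} writes $\widetilde B_{J'}^S$ as a sum of $O(1)$ products of functions $B^{S_k}_{J_k}$ with $|c_{S_k}(J_k)|\le n2^{j+1}$. This proves the first bound.

Since $\sum c_i(t)=t$, we have $\widetilde B_{J'}=0$ unless $J'$ meets $[2^{j-1},n2^{j+1}]$. Only $O(1)$ members of $\pi$ meet that interval. Let $L_j$ be their union, intersected with $[0,\infty)$. Cutting $J'$ at their endpoints writes $\widetilde R(J')$ as a sum of $O(1)$ products of proper blocks. This proves the second bound.

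The term $\prod_i\varphi_0(\xi_i)$ is treated in the same way, with $j=0$ and the interval $[0,2n]$. The term $(m,j)$ of $R_\pi(J)$ vanishes unless $2^{j-1}<c_m(\beta)\le\beta$. Thus any $O(1)$ terms contribute $O(W(J)^\theta)$ and may be discarded.

\emph{Step 3: separating $j$ from $\beta$.} Fix $m$. Let $H_j=[s_j,t_j)$ be the interval $c_m^{-1}([2^{j-1},2^{j+1}))$, united with $L_j$ if the two meet. The $H_j$ have bounded overlap. For $S\ni m$ put $Z_j^S=\widetilde B^S_{H_j}$ if $S$ is proper, and $Z_j^{[n]}=\widetilde R(H_j)$. In particular $Z_j^{\{m\}}=\Delta_jf_m$.

Among the $j$ with $2^{j-1}<c_m(\beta)$, discard the $O(1)$ values for which $L_j\not\subseteq J$, or for which $2^{j-1}<c_i(\beta)<2^{j+1}$ for some $i$. For the remaining $j$ we have $H_j\subseteq J$. Moreover, $\widetilde B_{\omega\cap J}=0$ for every $\omega\in\pi$ unless $\omega\cap J\subseteq H_j$. So \eqref{chen} gives
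\[
\widetilde R(J)=\sum_{[n]=S'SS'',\ m\in S}\widetilde B^{S'}_{[0,s_j)}\,Z_j^S\,\widetilde B^{S''}_{[t_j,\beta)} .
\]
Let $l\ge m$ be the largest index with $c_l(\beta)\ge2^{j+1}$. The remaining $j$ form $O(1)$ intervals of integers, on each of which $l$ is constant. Fix one such interval $[j_1,j_2]$, and put $z_j=\max(t_j,c_l^{-1}(2^{j+1}))\le\beta$.

On $[z_j,\beta)$ the $l$-th cutoff vanishes and the later cutoffs equal $1$. By \eqref{chen}, $\widetilde B^{S''}_{[t_j,\beta)}$ is therefore the sum of the products
\[
\widetilde B^{S_1}_{[t_j,z_j)}B^{S_2}_{[z_j,\beta)},\qquad S''=S_1S_2,\quad S_2\subseteq\{l+1,\dots,n\}.
\]
Now apply \eqref{chen} to $J=[0,z_j)\cup[z_j,\beta)$ and solve recursively for $B^{S_2}_{[z_j,\beta)}$. This expresses it as a signed sum of products $B^{T_1}_{[0,z_j)}\cdots B^{T_k}_{[0,z_j)}B^T_J$ with $S_2=T_1\cdots T_kT$. Altogether,
\begin{equation}\label{sep}
\widetilde R(J)=\sum_TF_j^T\,B_J^T .
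\end{equation}
Here $T$ runs over the final parts of $\{l+1,\dots,n\}$, including $\emptyset$. The function $F_j^T$ is given by a formula that depends on $m,l,T,j$ but not on $\beta$.

Define $F_j^T$ by that formula for every $j\ge1$ such that $c_i(z_j)\le2^{j-1}$ for all $i>l$, and put $F_j^T=0$ for the other $j$. This condition holds for $j_1\le j\le j_2$. Every $F_j^T$ has spectrum in $[2^{j-1},n2^{j+1}]$.

\emph{Step 4: summation.} Let $S_0=[n]\setminus T$ and $M'=|S_0|M+2$. For every $j\le j_2$ we have $H_j\subseteq J$ and $z_j\le\beta$. So \eqref{single} gives
\[
[F_j^T]_{2^j,M'}\lesssim\sum_{S_0=S'SS'',\ m\in S}u_{S'}(J)\,\mathfrak z_j^S\,u_{S''}(J),
\]
where $\mathfrak z_j^{\{m\}}=[\Delta_jf_m]_{2^j,M+2}$, and $\mathfrak z_j^S=u_S(H_j)$ for $|S|\ge2$. If $|S|\ge2$, then $2\theta_S>1$. In that case \eqref{super} and the bounded overlap give $\sum_{j\le j_2}(\mathfrak z_j^S)^2\lesssim u_S(J)^2$.

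Put $\eps_*=\eps e^{-3\Lambda}$. Apply Lemma \ref{anal} to $f_m/\lambda$ and Lemma \ref{synth} to $(F_j^T/\lambda)_j$, for all $m,l,T$ and all dyadic $\lambda\in[\eps_*,e^{C\Lambda}]$. There are $O(\Lambda/\eps)$ choices, so the union of the exceptional sets has the required measure.

Let $x$ lie outside this union. Since $2^{j_2+1}\le c_m(\beta)$, the function $h_{j_2}$ associated with $f_m$ is at most $u_{\{m\}}(J)$. Lemma \ref{anal} thus gives
\[
\Big(\sum_{j\le j_2}(\mathfrak z_j^{\{m\}})^2\Big)^{1/2}\lesssim\Lambda\big(u_{\{m\}}(J)+\eps_*\big).
\]
Combining this with \eqref{crude} and then using Lemma \ref{synth}, we obtain
\[
\Big(\sum_{j\le j_2}[F_j^T]_{2^j,M'}^2\Big)^{1/2}+\Big|\sum_{j=j_1}^{j_2}F_j^T\Big|\lesssim\Lambda^2\big(u_{S_0}(J)+\eps e^{-\Lambda}\big)
\]
at $x$. The same bound holds for $[\sum_{j=j_1}^{j_2}F_j^T]_{2^{j_2},M'}(x)$. To see this, sum in $j$ the inequality
\[
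|F_j^T(y)-F_j^T(x)|\lesssim\min(1,2^j|x-y|)\,(1+2^j|x-y|)^{M'}[F_j^T]_{2^j,M'}(x).
\]
Finally, $[B_J^T]_{\beta,M}\le u_T(J)\le e^\Lambda$ and $u_{S_0}u_T\le W^\theta$. The lemma now follows from \eqref{sep}.
\end{proof}

\subsubsection*{Proof of Proposition \ref{tree}}
Normalize $\tau=0$ and $|I|=1$. By (R1), (R2) and the reflection $f_i\mapsto\overline{f_{n+1-i}}$, it suffices to treat $J\subset[1,\infty)$.

Put $k_0(x)=0$. Let $k_{i+1}(x)$ be the least $k>k_i(x)$ such that $W(y,[2^{k_i},2^k))>\eps$ for all $y$ in the dyadic interval of length $2^{-k}$ containing $x$. If there is none, put $k_{i+1}=\infty$. For $x\in E$, only $O(1/\eps)$ of the $k_i$ are finite, by \eqref{super}.

The set $\{x\in I:k_i(x)=k\}$ is a union of dyadic intervals of length $2^{-k}$. For $i\lesssim1/\eps$, apply Lemma \ref{anchor} on each of these intervals, with $\tau=2^k$. Their total length is $O(1/\eps)$, so the exceptional set has the stated measure.

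Let $x$ lie outside it, and let $W(x,J)\le\eps$. Then $J$ contains none of the intervals $[2^{k_i},2^{k_{i+1}})$, so it meets at most two of them. By (R2) we may assume that $J=[\alpha,\beta)$ satisfies either $\beta\le2\alpha$, or $\beta>2\alpha$ and $J\subseteq[2^{k_i},2^k)$ with $k<k_{i+1}$. In the first case (R1) applies. In the second, $|J|\approx\beta$, and $W(x,[2^{k_i},2^k))\lesssim\eps$ by \eqref{slow}. We then use Lemma \ref{anchor} for $[2^{k_i},\alpha)$ and $[2^{k_i},\beta)$, together with (R2). \qed

\section{Boundedness of the iterated paraproducts}\label{s4}
We now prove \eqref{goal}. For integers $\nu\ge0$ put $\eps_\nu=2^{-\nu}$ and $K_\nu=2^{\delta\nu}$, where $\delta>0$ will be small. Exponents denoted by $C$ do not depend on $\delta$, and powers of $\nu+1$ are absorbed into $K_\nu^C$. By the definition of $X$,
\begin{equation}\label{level}
v(E^c)\le X,\qquad v(\{W(\cdot,\R)>\eta\})\le\eta^{-s}X\quad(0<\eta\le1).
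\end{equation}
These level sets of $W$ also have finite Lebesgue measure, by Lemma \ref{control}.

\subsection*{Tiles}
A tile is a dyadic rectangle $P=I_P\times\omega_P$ of area $1$ with $\omega_P\subseteq\omega_0$. It is \emph{$\nu$-heavy} if $I_P$ meets $E$ and $W(y,\omega_P)>\eps_\nu$ for all $y\in I_P$. There are finitely many $\nu$-heavy tiles. Let $\mathcal T_\nu$ consist of those that meet no $\nu$-heavy tile with a longer spatial interval. We regard the families $\mathcal T_\nu$ as disjoint, so that each tile remembers its level.

The tiles of $\mathcal T_\nu$ are pairwise disjoint. For each $\nu$-heavy $I\times\omega$ there is $P\in\mathcal T_\nu$ with $I_P\supseteq I$ and $\omega_P\subseteq\omega$. Apply \eqref{super} at a point of $E$ in the smallest $I_P$ containing a given point. This gives $\sum_{\mathcal T_\nu}\one_{I_P}\lesssim1/\eps_\nu$, and hence
\begin{equation}\label{tops}
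\sum_{P\in\mathcal T_\nu}v(I_P)\lesssim\eps_\nu^{-1-s}X .
\end{equation}

\subsection*{Random partitions}
Let $\zeta_k,\zeta_k'$, $k\in\mathbb Z$, be independent random variables with density $\phi$. Put
\[
y_k=x+2^{-k}\zeta_k,\qquad y_k'=x+2^{-k}\zeta_k' .
\]
Let $\mu$ be the product of $v\,\dd x$ with their law. A tile $P\in\mathcal T_\nu$ with $|\omega_P|=2^k$ is \emph{active} if $\dist(y_k,I_P)\le K_\nu|I_P|$. It is \emph{near} if $\dist(x,I_P)\le2K_\nu|I_P|$.

Let $\sigma_\nu=\frac18(2-\frac1{\nu+1})$, which increases strictly in $[\frac18,\frac14)$. For $P\in\mathcal T_\nu$ let $\tau_P$ be the centre of $\omega_P$, and put
\[
d_P(t):=\sigma_\nu\big(|\omega_P|+|t-\tau_P|\big).
\]
Let $d_\nu$ be the minimum of $d_P$ over the active tiles of level at most $\nu$, or $\infty$ if there are none. Let $\pi_\nu$ consist of the maximal dyadic $\omega\subseteq\omega_0$ with $|\omega|\le\inf_\omega d_\nu$. Define the partition $\pi_P$ of $\R$ in the same way from $d_P$.

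The partition $\pi_{\nu+1}$ refines $\pi_\nu$. A finite $d_\nu$ is $\sigma_\nu$-Lipschitz, so
\begin{equation}\label{whit}
|\omega|\le d_\nu\le3|\omega|\quad\text{on the closure of each }\omega\in\pi_\nu\setminus\{\omega_0\}.
\end{equation}
Hence neighbouring members of $\pi_\nu$ differ in length by a factor of at most $2$. In the same way, $\pi_P$ satisfies the hypothesis of Proposition \ref{tree}. Since $d_P\ge|\omega_P|/8$, we also have the following locality property.
\begin{itemize}[leftmargin=3em,topsep=5pt]
\item[(L)] Whether $\omega\in\pi_\nu$, and if so how $\pi_{\nu+1}$ divides $\omega$, depends only on the $y_k$ with $2^k<16|\omega|$.
\end{itemize}

\subsection*{Regular points}
Put $C_1=2^{1+nM/\theta}$. We call $(x,\zeta)$ \emph{regular} if $x\in E$ and the following hold for all $\nu$.
\begin{enumerate}[(i),leftmargin=2.5em]
\item Every $P\in\mathcal T_\nu$ with $x\in I_P$ is active, and every active one is near.
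\item The intervals $\omega_P$ of the near tiles in $\mathcal T_\nu$ overlap at most $K_\nu^3$ times.
\item If $P$ is near, of level at most $\nu$, and $W(x,J)\le C_1\eps_\nu$, then
\[
[R_{\pi_P}(J)]_{|J|}(x)\lesssim K_\nu^2\eps_\nu^\theta .
\]
\end{enumerate}
We claim that the irregular points have $\mu$-measure $O(X)$. By \eqref{level} and \eqref{tops}, it suffices to show that each tile $P$ accounts for measure $O_q(\eps_\nu^qv(I_P))$ at level $\nu$, for every $q$.

A failure of (i) forces $|\zeta_k|>K_\nu$ and $x\in C|\zeta_k|I_P$. The claim then follows from the decay of $\phi$ and doubling.

If (ii) fails at some frequency, let $P$ be a near tile with the shortest $\omega_P$ containing it. The tiles $P'\in\mathcal T_\nu$ with $\omega_{P'}\supseteq\omega_P$ have disjoint spatial intervals. Those that are near lie in $CK_\nu I_P$. By the unweighted case of \eqref{FS}, more than $K_\nu^3$ of them are near only on a subset of $CK_\nu I_P$ of relative measure $O_q(K_\nu^{-q})$. Now use \eqref{ainf} and doubling.

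For (iii), apply Proposition \ref{tree} with $\Lambda=K_\nu$ and $\eps=\min(1,C_1\eps_\nu)$. Do this on the $O(K_\nu)$ dyadic intervals of length $|I_P|$ that cover the set where $P$ is near, and use \eqref{ainf} again. This proves the claim.

Let $\mathcal F_\nu=\pi_\nu\setminus\pi_{\nu+1}$. For $N\in\{1,2,4,\dots\}$, let $\mathcal F_{\nu,N}$ consist of the $\omega\in\mathcal F_\nu$ with
\[
N/2<\#\{\omega'\in\mathcal F_\nu:|\omega'|\le|\omega|\}\le N .
\]
Thus $\#\mathcal F_{\nu,N}\le N$.

\begin{lem}\label{geom}
There are numbers $\Xi_\nu\lesssim K_\nu^C\eps_\nu^\theta$ and $\eta_{\nu,N}\gtrsim K_\nu^{-C}N\eps_\nu$ such that the following hold at every regular point.
\begin{enumerate}[(a),leftmargin=2em]
\item $W(x,\omega)\le C_1\eps_{\nu+1}$ for all $\omega\in\pi_\nu$.
\item $[R_{\pi_\nu}(J)]_{|J|}(x)\le\Xi_\nu$ whenever $J\subseteq\omega_0$ and $W(x,J)\le C_1\eps_\nu$.
\item If $\omega\in\mathcal F_{\nu,N}$, then $W(y,\R)>\eta_{\nu,N}$ for all $|y-x|\le1/|\omega|$.
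\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I\ni x$ be dyadic with $|I||\omega|=1$. If $I\times\omega$ were $\nu$-heavy, (i) would give an active $P\in\mathcal T_\nu$ with $\omega_P\subseteq\omega$. Then $d_\nu(\tau_P)<|\omega|$, which is impossible. Now use \eqref{slow}.

(b) We may assume $\pi_\nu\ne\{\omega_0\}$. By \eqref{slow}, a near tile of level $\nu'\le\nu$ has $W(x,\omega_P)\gtrsim K_\nu^{-C}\eps_{\nu'}$. By (ii) and \eqref{super}, $J$ therefore contains $O(K_\nu^C)$ centres of active tiles of level at most $\nu$. Between consecutive centres, $d_\nu$ is a minimum of affine functions with at most $2\nu+2$ different slopes. So $J$ splits into $O(K_\nu^C)$ intervals $J'$, on each of which $d_\nu=d_P$ for one active $P$.

A member of $\pi_\nu$ whose dyadic parent lies in $J'$ belongs to $\pi_P$. Any other member meeting $J'$ has an endpoint $t$ of $J'$ in the closure of its parent. Its length is then comparable to $d_\nu(t)$, so there are $O(1)$ such members. Removing them from $J'$ leaves $O(1)$ intervals on which $R_{\pi_\nu}=R_{\pi_P}$. We conclude by (iii) and (R2).

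(c) For each $\omega'\in\mathcal F_\nu$ there are an active $P\in\mathcal T_{\nu+1}$ and $t\in\omega'$ with $d_P(t)<|\omega'|$. Charge $\omega'$ to $P$, and note that $|\omega_P|<8|\omega'|$. If $\omega'\ne\omega_0$, then
\[
\sigma_{\nu+1}|t-\tau_P|<|\omega'|\le d_\nu(t)\le d_\nu(\tau_P)+\sigma_\nu|t-\tau_P| .
\]
Hence $\omega'$ lies within distance $C(\nu+1)^2d_\nu(\tau_P)$ of $\tau_P$. Also $|t-\tau_P|\le8|\omega'|$, so \eqref{whit} gives $d_\nu(\tau_P)\le5|\omega'|$. Thus each $P$ is charged $O((\nu+1)^2)$ times.

If $\omega\in\mathcal F_{\nu,N}$, there are consequently $\gtrsim N/(\nu+1)^2$ near tiles in $\mathcal T_{\nu+1}$ with $|\omega_P|<8|\omega|$. For $|y-x|\le1/|\omega|$, each of them has $W(y,\omega_P)\gtrsim K_\nu^{-C}\eps_\nu$. Now use (ii) and \eqref{super}.
\end{proof}

\subsection*{Decomposition of the variation}
For $\omega\in\mathcal F_\nu$ put $e_\omega=R_{\pi_{\nu+1}}(\omega)$. This function lies in $L^2$ and has spectrum in $\overline\omega$. At a regular point, Lemma \ref{geom} gives $[e_\omega]_{|\omega|}(x)\le\Xi_{\nu+1}$. For $\mathcal G\subseteq\mathcal F_\nu$, let $V^r(\mathcal G)$ be the $r$-variation of the partial sums of the $e_\omega(x)$, $\omega\in\mathcal G$, taken from left to right.

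Fix a regular point and $J\subseteq\omega_0$. Cut each $\omega\in\pi_\nu$ into pieces of length at most $\eta$. Using (R1), the qualitative bound and Lemma \ref{geom}(a), we get
\[
|B_{\omega\cap J}|\lesssim|\omega|\big(C_f\eta+\eps_\nu^\theta/\eta\big).
\]
Hence $\sum_{\omega\in\pi_\nu}B_{\omega\cap J}\to0$ as $\nu\to\infty$. The same argument shows that $B_J(x)=0$ if $W(x,J)=0$. Otherwise, choose $\nu_J\ge0$ with $\eps_{\nu_J+1}<W(x,J)\le\eps_{\nu_J}$. Telescoping gives
\[
B_J=R_{\pi_{\nu_J}}(J)+\sum_{\nu\ge\nu_J}\sum_{\omega\in\mathcal F_\nu}R_{\pi_{\nu+1}}(\omega\cap J).
\]
At each level, at most two $\omega$ meet $J$ without being contained in it. By Lemma \ref{geom},
\[
B_J=\sum_{\nu\ge\nu_J}\Big(\sum_{\omega\in\mathcal F_\nu,\ \omega\subseteq J}e_\omega+O(K_\nu^C\eps_\nu^\theta)\Big).
\]
A family of disjoint intervals has $O(1/\eps_\nu)$ members with $\nu_J\le\nu$. Minkowski's inequality yields
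\begin{equation}\label{decomp}
V^\rho B(x)\lesssim\sum_\nu K_\nu^C\eps_\nu^{\theta-1/\rho}+\sum_\nu\sum_NV^\rho(\mathcal F_{\nu,N}).
\end{equation}
The first sum is $O(1)$ if $\delta$ is small. By Lemma \ref{geom}(c) with $y=x$, only the $N$ with $\eta_{\nu,N}<1$ occur in the second. There are $O(\nu+1)$ of them.

\subsection*{Orthogonality}
Fix such $\nu$ and $N$, and write $K=K_\nu$ and $\eps=\eps_\nu$. Let $Q$ be one of the maximal dyadic intervals in $\{W(\cdot,\R)>\eta_{\nu,N}\}$. By \eqref{level},
\begin{equation}\label{sumQ}
\sum_Qv(Q)\lesssim K^C(N\eps)^{-s}X .
\end{equation}
At a regular point with $\mathcal F_{\nu,N}\ne\emptyset$, Lemma \ref{geom}(c) shows that $x$ lies in one such $Q$, and that $|\omega|\ge1/|Q|$ for all $\omega\in\mathcal F_{\nu,N}$.

At every point, regular or not, let $\mathcal G$ consist of the $\omega\in\mathcal F_{\nu,N}$ with
\[
|\omega|=2^k\ge1/|Q|\qquad\text{and}\qquad[e_\omega]_{2^k}(y_k')\le(2K)^{M_*}\Xi_{\nu+1}.
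\]
At a regular point with $x\in Q$ we have $\mathcal G=\mathcal F_{\nu,N}$, unless $|\zeta_k'|>K$ for one of at most $N$ values of $k$. These values are independent of $\zeta'$. So the exception has $\mu$-measure $O_q(\eps^qv(Q))$.

Let $\phi_Q(x)=\phi((x-x_Q)/|Q|)$, where $x_Q$ is the centre of $Q$. We have $|e_\omega(x)|\lesssim K^C\eps^\theta(1+|\zeta_k'|)^{M_*}$ for $\omega\in\mathcal G$, and $\mathcal F_{\nu,N}$ is independent of $\zeta'$. Hence
\begin{equation}\label{energy}
\mathbb E\int\sum_{\omega\in\mathcal G}|e_\omega|^2\phi_Q\,\dd x\lesssim K^CN\eps^{2\theta}|Q| .
\end{equation}
List the $e_\omega$, $\omega\in\mathcal G$, from left to right as $e_1,e_2,\dots$, and extend this sequence by zeros to $\mathbb Z$. The position of a term in the list depends on all scales, but differences of positions do not. This is the reason for the next identity.

\begin{lem}\label{orth}
For $|d|\ge2$ we have $\mathbb E\int\sum_ie_i\overline{e_{i+d}}\,\phi_Q\,\dd x=0$.
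\end{lem}

\begin{proof}
By conjugation we may take $d\ge2$. Fix dyadic intervals $\omega$ and $\omega'$, with $\omega$ to the left, and fix a subdivision of each. Consider the event that $\omega,\omega'\in\mathcal G$, that $\pi_{\nu+1}$ divides them as prescribed, and that exactly $d-1$ members of $\mathcal G$ lie between them. Only finitely many such events are nonempty, so it suffices to show that each contributes zero.

On the event, $e_\omega$ and $e_{\omega'}$ are fixed functions. If it is nonempty, then $\omega$ and $\omega'$ are not neighbours in $\pi_\nu$. Their distance $D$ is therefore at least $\max(|\omega|,|\omega'|)/2$, and so at least $1/(2|Q|)$. Every interval between them has length at most $D$. By (L), the event depends only on finitely many $y_k,y_k'$, all with $2^k\le32D$.

Write the expectation as an integral over these variables, and integrate first in $x$. The inner integral is
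\[
\int e_\omega(x)\overline{e_{\omega'}(x)}\,\phi_Q(x)\prod_k\phi_k(y_k-x)\phi_k(y_k'-x)\,\dd x .
\]
The function $e_\omega\overline{e_{\omega'}}$ has spectrum in $\{|\xi|\ge D\}$. The product of the other factors has spectrum in $\{|\xi|\le2^{-9}(2D+128D)\}$. So the integral vanishes.
\end{proof}

We now use the Rademacher--Menshov argument, averaged over shifts. Let $0\le a<N$. An interval of at most $N$ integers is a disjoint union of intervals $(i,i+\ell]$ with $\ell\le N$ dyadic and $i\equiv a\pmod\ell$, using at most two of each length. Therefore
\[
V^2(\mathcal G)^2\lesssim\log(2N)\sum_\ell\ \sum_{i\equiv a\ (\mathrm{mod}\ \ell)}|e_{i+1}+\dots+e_{i+\ell}|^2 .
\]
The average over $a$ of the inner sum equals
\[
\sum_{|d|<\ell}\Big(1-\frac{|d|}\ell\Big)\sum_ie_i\overline{e_{i+d}} .
\]
Lemma \ref{orth} and \eqref{energy} now give
\begin{equation}\label{RM}
\mathbb E\int_QV^2(\mathcal G)^2\,\dd x\lesssim K^CN\eps^{2\theta}|Q| .
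\end{equation}

\subsubsection*{Proof of Theorem \ref{main}}
At a regular point, $V^1(\mathcal G)\le N\Xi_{\nu+1}$. By H\"older's inequality,
\[
V^\rho(\mathcal G)^{\rho'}\le V^1(\mathcal G)^{\rho'-2}\,V^2(\mathcal G)^2 .
\]
Let $F$ be the random set of $x\in Q$ for which $(x,\zeta)$ is regular and $V^\rho(\mathcal G)>1/K$. By \eqref{RM} and Chebyshev's inequality,
\[
\mathbb E|F|\lesssim K^C(N^{1/\rho}\eps^\theta)^{\rho'}|Q| .
\]
By \eqref{ainf} and Jensen's inequality,
\[
\mathbb E\,v(F)\lesssim K^C(N^{1/\rho}\eps^\theta)^{\kappa\rho'}v(Q).
\]
Sum over $Q$ using \eqref{sumQ}. Since $\kappa\rho'/\rho=s$, the powers of $N$ cancel. The regular points with $V^\rho(\mathcal F_{\nu,N})>1/K_\nu$ therefore have $\mu$-measure at most a constant times
\[
K_\nu^C\,\eps_\nu^{\kappa\rho'(\theta-1/\rho)}X .
\]
By \eqref{param}, this is summable over $N$ and $\nu$ if $\delta$ is small.

Thus, outside a set of $\mu$-measure $O(X)$, the right side of \eqref{decomp} is $O(1)$. Since $V^\rho B(x)$ does not depend on the random variables, \eqref{goal} follows. This completes the induction. \qed

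\section{Proof of Theorem \ref{para} and of Theorem \ref{convex}}\label{s5}
We first note that $w_i=1$ and $\Theta_i=\min(\frac12,1-\frac1{p_i})$ always satisfy (Hyp B) and (Hyp C). Indeed, if $|S|\ge2$ and $\Theta_S<1$, then some $i\in S$ has $\Theta_i+1/p_i=1$, and so $\kappa_S<1$. For this choice, (Hyp A) is equivalent to $1/p_i+1/p_{i+1}<3/2$ for all $i<n$.

\subsubsection*{Proof of Theorem \ref{para}}
Fix $N_0$. Let $\gamma_1$ equal $1$ on $[a_0,\infty)$, equal $-j$ on $[a_{j+1},a_j)$ for $0\le j\le N_0$, and equal $-N_0-1$ elsewhere. Define $\gamma_2$ in the same way from the $b_j$. For $N\le N_0$, the $N$-th partial sum is $B_{[-N,1)}$.

Theorem \ref{main} with $\rho=\infty$ gives the maximal estimate over $N\le N_0$ for Schwartz functions. It extends to general $f,g$ by density, and to all $N$ by monotone convergence. The series converges everywhere for Schwartz functions, so it converges almost everywhere in general. \qed

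\subsubsection*{Proof of Theorem \ref{convex}}
We check that any two of the three indices satisfy the hypotheses of Theorem \ref{main}, say $1$ and $2$. First, $\Theta_1+\Theta_2>1-\Theta_3\ge1/2$. Put $p=p_3'$, $w=1/w_3$ and $1/r=1/p-\Theta_3\ge0$. Write $\langle\cdot\rangle_r$ for the $L^r$ average over an interval. The Muckenhoupt condition on $w_3^{p_3}$ says that $\langle w\rangle_r\langle1/w\rangle_{p_3}\lesssim1$. Hence $\langle w\rangle_r\lesssim\langle w\rangle_p$. Since $1-\Theta_1-\Theta_2<\Theta_3$, this gives (Hyp C).

By dominated convergence we may assume that $\Gamma$ is a compact convex polygon. View it in the plane $\xi_1+\xi_2+\xi_3=0$. Let $H$ be the smallest set of the form $\{\xi_i\in I_i,\ i=1,2,3\}$, with closed intervals $I_i$, that contains $\Gamma$. The form with symbol $\one_H$ is $\int\prod_i\Pi_{I_i}f_i$. It is bounded because $w_i^{p_i}\in A_{p_i}$.

Up to a null set, $H\setminus\Gamma$ is the disjoint union of at most six corner regions. Each is bounded by a support line on which some $\xi_j$ is maximal, a support line on which another coordinate $\xi_i$ is minimal, and the arc of $\partial\Gamma$ between them. Along this arc $\xi_i$ is an increasing function $\gamma$ of $\xi_j$. Extending $\gamma$ to an increasing homeomorphism, we can write the region as
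\[
\{s\le\xi_i<\gamma(\xi_j)<t\}.
\]
This is the symbol of $B_{[s,t)}$ acting on $f_i$ and $f_j$. Theorem \ref{main} and H\"older's inequality finish the proof. \qed

\section{Examples and proof of Theorem \ref{sharp}}\label{s6}

\subsection*{Sufficiency}
Part (i) follows from the remark opening Section \ref{s5}. In part (ii) the conditions are open, so we may decrease the $\Theta_i$ slightly. Then $\alpha_i<1-\Theta_i$, which gives (Hyp B). For power weights, (Hyp C) is the condition $\min(1/p_S,\alpha_S)>1-\Theta_S$.

\subsection*{Consequences of a uniform bound}
Assume that \eqref{mainest} holds uniformly in the $\gamma_i$. By mollifying $\widehat{f_i}$, it extends to functions with bounded, compactly supported Fourier transform.

For each $i$ let $Q^i_1,\dots,Q^i_N$ be disjoint intervals in increasing order. Let $\tau_i$ equal $j$ on $Q_j^i$ and $j+\frac i{n+1}$ on the gap following $Q_j^i$, with $j=0$ for the initial half-line. Taking $\gamma_i=\tau_i+i\eta$ with $\eta$ small gives the case $(S,r)=([n],\rho)$ of
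\begin{equation}\label{nec}
\Big\|w_S\Big(\sum_j\prod_{i\in S}|\Pi_{Q_j^i}f_i|^r\Big)^{1/r}\Big\|_{p_S}\lesssim\prod_{i\in S}\|w_if_i\|_{p_i}.
\end{equation}

Now let $|S|\ge2$, and let the $\gamma_i$ with $i\in S$ be bounded. Taking the other $\gamma_i$ to be suitable constants, we get $B_J=B_J^S\prod_{i\notin S}f_i$ for large $J$. By the converse of H\"older's inequality, $B^S_J$ is uniformly bounded as well. Consider the symbol
\[
\prod_{i,i+1\in S}\big(\one_{\tau_i(\xi_i)\le\tau_{i+1}(\xi_{i+1})}-\one_{\tau_i(\xi_i)<\tau_{i+1}(\xi_{i+1})}\big).
\]
Each term of its expansion is the symbol of some $B^S_J$, with $\gamma_i=\tau_i+\eta_i$ for small constants $\eta_i$. Consequently
\begin{equation}\label{diag}
\Big\|w_S\sum_j\prod_{i\in S}\Pi_{Q_j^i}f_i\Big\|_{p_S}\lesssim\prod_{i\in S}\|w_if_i\|_{p_i}.
\end{equation}
Applying this to subfamilies and using Khintchine's inequality gives \eqref{nec} with $r=2$.

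\subsection*{Necessity without weights}
The examples here are multiscale versions of standard examples for the linear theorem; compare \cite{OSTTW}. Put $\Theta_i=\min(\frac12,1-\frac1{p_i})$. We claim that \eqref{nec} fails if $1/r\ge\Theta_S$ and some $i\in S$ has $p_i<2$.

For $1\le k\le L$, divide $[k,k+1)$ into $2^k$ equal intervals, and use all of these as the $Q_j^i$, for every $i$. If $p_i<2$, let $\widehat{f_i}=\one_{[1,L+1)}$. Then $\|f_i\|_{p_i}\approx L^{1-1/p_i}$. If $p_i\ge2$, let $\widehat{f_i}=\pm2^{k(1/2-1/p_i)}$ on each interval of length $2^{-k}$. By Khintchine's inequality, some choice of signs gives
\[
\|f_i\|_{p_i}\lesssim\Big\|\Big(\sum_{k\le L}2^{-2k/p_i}\min(1,2^k/|x|)^2\Big)^{1/2}\Big\|_{p_i}\lesssim L^{1/p_i}.
\]
So the right side of \eqref{nec} is $o(L^{1/p_S})$ as $L\to\infty$.

In both cases $|\Pi_Qf_i(x)|\approx2^{-k(1/p_i+\Theta_i)}$ when $|Q|=2^{-k}$ and $|x|\le2^{k-1}$. The $\ell^r$ sum in \eqref{nec} is therefore $\gtrsim2^{-k/p_S}$ for $2^{k-2}\le|x|\le2^{k-1}$. The left side is thus $\gtrsim L^{1/p_S}$, which proves the claim.

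The case $S=\{i,i+1\}$, $r=2$ shows that $\Theta_i+\Theta_{i+1}>1/2$ is necessary. The case $S=[n]$, $r=\rho$ shows that $1/\rho<\Theta$ is necessary, unless all $p_i\ge2$.

In the remaining case we must exclude $\rho=2/n$. Take $\gamma_i(\xi)=\xi$, and let all $f_i$ equal
\[
f(x)=\phi(x)N^{-1/2}\sum_{j=1}^N\mathfrak g_je^{2\pi \ii jx},
\]
where the $\mathfrak g_j$ are independent standard complex Gaussians. Then $B_J=(\Pi_Jf)^n/n!$, and all moments of $\|f\|_{p_i}$ are bounded uniformly in $N$. For each $x$, the partial sums are distributed as $\phi(x)$ times Brownian motion sampled at the times $j/N$. Brownian motion almost surely has infinite $2$-variation \cite{Ta72}. Hence $\mathbb E\|V^{2/n}B\|_p^p\to\infty$ along dyadic $N$. This proves part (i).

\subsection*{Necessity for power weights}
Let $Q_j^i=[\xi_j^i,\xi_j^i+\frac1{10})$ with $\xi_j^i\in[2j,2j+1]$, for $1\le j\le N$. If $\Theta_i=1/2$, let
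\[
\widehat{f_i}=N^{-1/2}\sum_j\pm\one_{Q_j^i},
\]
with signs chosen by Khintchine's inequality so that $\|w_if_i\|_{p_i}\lesssim1$. Otherwise let
\[
\widehat{f_i}(\xi)=N^{-\Theta_i}e^{-2\pi \ii x_i\xi}\one_{[0,4N]}(\xi),
\]
where $x_i=0$ if $\Theta_i=1-\alpha_i$, and $x_i=2$ if not. Then $|f_i(x)|\lesssim N^{-\Theta_i}\min(N,|x-x_i|^{-1})$, so again $\|w_if_i\|_{p_i}\lesssim1$.

In all cases $|\Pi_{Q_j^i}f_i|\approx N^{-\Theta_i}$ on $[-2,2]$. Hence \eqref{nec} forces $1/r\le\Theta_S$. This gives $\Theta_i+\Theta_{i+1}\ge1/2$ and $\Theta\ge1/\rho$.

Finally, let $|S|\ge2$. Put $x_*=0$ if $\Theta_S+\alpha_S<1$, and $x_*=1$ if instead $\Theta_S+1/p_S<1$. In either case some $i\in S$ has $\Theta_i<1/2$ and $|x_i-x_*|\ge1$. For this $i$, the phase of $\Pi_{Q_j^i}f_i(x_*)$ takes every value as $\xi_j^i$ ranges over $[2j,2j+1]$. We can therefore make all terms of the sum in \eqref{diag} positive at $x_*$.

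By Bernstein's inequality, that sum is $\gtrsim N^{1-\Theta_S}$ in modulus for $|x-x_*|\le c/N$. The left side of \eqref{diag} is then $\gtrsim N^{1-\Theta_S-\alpha_S}$ in the first case, and $\gtrsim N^{1-\Theta_S-1/p_S}$ in the second. Both tend to infinity, a contradiction. This proves part (ii). \qed

\end{document}
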